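\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Weak monotone rearrangement on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the real line a single map, the weak monotone rearrangement of Backhoff-Veraguas, Beiglb\"ock and Pammer, yields the Wasserstein projection in convex order for all convex costs at once.

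We construct this map on every complete separable $\R$-tree, characterize it geometrically, and show that it is Lipschitz in the marginals for the $1$-Wasserstein distance. Among Hadamard spaces, cost independence and Lipschitz stability each characterize trees. We also answer a question of Jourdain, Margheriti and Pammer in the negative.
\end{abstract}

\maketitle

\section{Introduction}

The weak transport costs of Gozlan et al.\ \cite{GRST} lead to the problem of projecting a probability measure onto the measures that lie below a second one in convex order. This projection appears in transport-entropy inequalities \cite{GRSST}, in sampling for martingale transport \cite{ACJ} and in a proof of Caffarelli's contraction theorem \cite{FGP}. Its structure is described in \cite{GJ,KR,BPRS} on $\R^d$, and in \cite{GMO} on spaces with curvature bounded above. On the line it has two further properties: it does not depend on the cost, and it is Lipschitz in the data. We determine the nonpositively curved spaces on which these properties persist.

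\subsection{Framework and main results}
Let $(X,d)$ be a Hadamard space, by which we mean a complete separable CAT(0) space. Fix $o\in X$ and write $[x,y]$ for the segment joining $x$ and $y$. The space $X$ is a \emph{tree} (or $\R$-tree) if $[x,y]\cap[y,z]\cap[z,x]\neq\emptyset$ for all $x,y,z$. A tree need not be locally compact, and it may branch at a dense set of points.

For $\eta,\nu\in\cP_1(X)$, the relation $\eta\leq_c\nu$ means that $\int f\,d\eta\leq\int f\,d\nu$ for all Lipschitz, geodesically convex $f\colon X\to\R$. Lower semicontinuous convex test functions give the same order, see \cite[Section 1]{GMO}. Let $\Theta$ be the set of convex $\theta\colon[0,\infty)\to[0,\infty)$ with $\theta(0)=0$. For $\theta\in\Theta$ we consider
\begin{equation}\label{eq:V}
V_\theta(\mu,\nu):=\inf_{\eta\leq_c\nu}W_\theta(\mu,\eta),\qquad
W_\theta(\mu,\eta):=\min_{\pi\in\Pi(\mu,\eta)}\int\theta(d(x,y))\,\pi(dx,dy),
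\end{equation}
where $\Pi(\mu,\eta)$ is the set of couplings. The $\rho$-Wasserstein distance is denoted by $\W_\rho$.

The \emph{displacement} of a map $S\colon X\to X$ is $r_S(x):=d(x,S(x))$. For $\lambda\in[0,1]$, let $x_\lambda$ be the point of $[S(x),x]$ at distance $\lambda r_S(x)$ from $S(x)$.

\begin{definition}\label{def:adm}
A map $S\colon X\to X$ is admissible for $\mu,\nu\in\cP_1(X)$ if
\begin{enumerate}[label=(\roman*)]
\item $S$ is firmly nonexpansive: $d(S(x),S(x'))\leq d(x_\lambda,x'_\lambda)$ for all $x,x'\in X$ and $\lambda\in[0,1]$,
\item $S(\mu)\leq_c\nu$.
\end{enumerate}
\end{definition}

Firmly nonexpansive maps of geodesic spaces are studied in \cite{ALL}. They are $1$-Lipschitz, and on $\R$ they are exactly the increasing $1$-Lipschitz maps. Thus Definition~\ref{def:adm} extends the one of Backhoff-Veraguas, Beiglb\"ock and Pammer \cite{BBP}.

\begin{theorem}\label{thm:main}
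Let $X$ be a tree and $\mu,\nu\in\cP_1(X)$. There is a $\mu$-a.s.\ unique admissible map $T$ of minimal displacement, meaning that $\int\theta(r_T)\,d\mu\leq\int\theta(r_S)\,d\mu$ for all admissible $S$ and all $\theta\in\Theta$.

For every $\theta\in\Theta$ the measure $T(\mu)$ is an optimizer of \eqref{eq:V}, and $V_\theta(\mu,\nu)=\int\theta(r_T)\,d\mu$. When this value is finite and $\theta$ is strictly convex, there is no other optimizer, and $(\id,T)(\mu)$ is the only optimal coupling. The law of $r_T$ is determined by
\begin{equation}\label{eq:formula}
\int(r_T-t)_+\,d\mu=\sup_C\Big\{\int(d(x,C)-t)_+\,\mu(dx)-\int d(y,C)\,\nu(dy)\Big\},\qquad t\geq0,
\end{equation}
where $C$ ranges over the nonempty closed convex subsets of $X$.
\end{theorem}

Following \cite{BBP}, we refer to $T$ as the \emph{weak monotone rearrangement}.

For $X=\R$, the independence of the optimizer from $\theta$ goes back to \cite{GRSST,ACJ,Shu}, and its description as an extremal admissible map is \cite[Theorem 1.2]{BBP}. Beyond linear spaces, the closest result is that of Gozlan, Malamut and Ohta \cite{GMO}. For $\theta(t)=t^2$ and $\mu,\nu\in\cP_2(X)$ they prove, on any Hadamard space, that the optimizer is unique and is the image of $\mu$ under a $1$-Lipschitz proximal map. Theorem~\ref{thm:main} shows that on a tree their map is optimal for every other cost as well.

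To recognize $T$ among the admissible maps we need a substitute for the irreducible intervals of \cite{BJ}. A \emph{branch} with \emph{base} $v$ is a connected component $B$ of $X\setminus\{v\}$. The function $d_B:=d(\cdot,X\setminus B)$ is convex and equals $d(\cdot,v)$ on $B$. Given $\eta\leq_c\nu$, we say that a Lipschitz convex function $f$ is \emph{tight} for $(\eta,\nu)$ if $\int f\,d\eta=\int f\,d\nu$, and that $B$ is tight if $d_B$ is. The potential function of $\eta$ is $u_\eta(z):=\int d(y,z)\,\eta(dy)$.

Given a map $S$, let $B_x$ be the branch with base $S(x)$ which contains $x$, with $B_x:=\emptyset$ if $S(x)=x$. We call $x$ a \emph{growth point} of $S$ if $r_S(x)>0$ and there is $z\neq x$ such that $r_S>r_S(x)$ on $[x,z]\setminus\{x\}$.

\begin{theorem}\label{thm:geom}
Let $X$ be a tree and $\mu,\nu\in\cP_1(X)$. There is an admissible map $S$ such that
\begin{enumerate}[label=\textup{(G\arabic*)}]
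\item\label{G1} $B_x$ is tight for $(S(\mu),\nu)$ at every growth point $x$ of $S$,
\item\label{G2} if $\inf_X r_S>0$, then $(u_\nu-u_{S(\mu)})(S^n(o))\to0$ as $n\to\infty$.
\end{enumerate}
Every such map coincides $\mu$-a.s.\ with the weak monotone rearrangement.
\end{theorem}

So the displacement can grow only where a constraint is active. Condition \ref{G2} concerns the case in which $S$ moves all points towards one end of the tree.

\subsection{Connection with maximality in convex order}
On $\R$, condition \ref{G2} is automatic and \ref{G1} says that $S$ has slope $1$ on the preimage of each irreducible interval. Remark~\ref{rem:line} verifies this and derives Theorems 1.2 and 1.3 of \cite{BBP} from the results above. This includes costs that are not even, and the fact that $S(\mu)\leq_cT(\mu)$ for all admissible $S$.

Only a part of the last property survives at a \emph{branch point}, that is, a point which is the base of at least three branches. For this reason Theorem~\ref{thm:main} is stated in terms of displacements. Recall that the trees without branch points are the closed intervals of $\R$.

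\begin{proposition}\label{prop:max}
Let $X$ be a tree. If $S$ is admissible and $T(\mu)\leq_cS(\mu)$, then $S=T$ $\mu$-a.s. If $X$ has a branch point, there are $\mu,\nu$ for which $\{S(\mu):S\text{ admissible}\}$ has no greatest element.
\end{proposition}

\subsection{A stability result}
Write $\mathcal I(\mu,\nu):=T(\mu)$. For $X=\R$ and $1\leq\rho<\infty$, Jourdain, Margheriti and Pammer \cite[Theorem 1.1]{JMP} proved that
\begin{equation}\label{eq:JMP}
\W_\rho\big(\mathcal I(\mu_0,\nu_0),\mathcal I(\mu_1,\nu_1)\big)\leq2\,\W_\rho(\mu_0,\mu_1)+\W_\rho(\nu_0,\nu_1).
\end{equation}
They showed that both constants are optimal for $\rho=1$, and asked about an extension to $\R^d$. There, the quadratic projection is known to be $1$-Lipschitz in $\mu$ and locally $\frac12$-H\"older in $\nu$, see Alfonsi and Jourdain \cite{AJ} and also \cite{KKN}.

\begin{theorem}[Stability]\label{thm:stab}
Let $X$ be a tree and $\mu_i,\nu_i\in\cP_1(X)$, $i=0,1$. The weak monotone rearrangements of $(\mu_i,\nu_i)$ have admissible versions $T_i$ with
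\begin{equation}\label{eq:stab}
\int d(T_0(x),T_1(x))\,\mu_0(dx)\leq\W_1(\mu_0,\mu_1)+\W_1(\nu_0,\nu_1),
\end{equation}
and \eqref{eq:JMP} holds for $\rho=1$. If $X$ has a branch point and $\rho>1$, then \eqref{eq:JMP} fails for any choice of constants, even for finitely supported measures with $\mu_0=\mu_1$.
\end{theorem}

\subsection{A converse}
Alfonsi, Corbetta and Jourdain \cite{ACJ} observed that in Euclidean spaces of higher dimension the optimizer may depend on the cost. In fact, trees are the only Hadamard spaces to which Theorem~\ref{thm:main} extends. We write $V_p$ for the problem \eqref{eq:V} with $\theta(t)=t^p$.

\begin{theorem}\label{thm:converse}
For a Hadamard space $X$ the following are equivalent. Here $\mu,\nu,\nu'$ range over the probability measures supported on at most two points.
\begin{enumerate}
\item $X$ is a tree.
\item There are $1\leq p<q<\infty$ such that $V_p(\mu,\nu)$ and $V_q(\mu,\nu)$ always have a common optimizer.
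\item There are $p\in(1,\infty)$, $\rho\in[1,\infty)$ and $K<\infty$ such that $\W_1(\eta,\eta')\leq K\,\W_\rho(\nu,\nu')$ whenever $\eta$ and $\eta'$ are optimizers of $V_p(\mu,\nu)$ and $V_p(\mu,\nu')$.
\end{enumerate}
\end{theorem}

Together with Theorem~\ref{thm:stab} and \eqref{eq:JMP}, this shows that for $p>1$ the $\W_p$-projection is $\W_p$-Lipschitz precisely when $X$ is an interval. In Remark~\ref{rem:Rd} we settle the question of \cite{JMP} for $p=1$ too, and show that the exponent $\frac12$ of \cite{AJ} is optimal.

\section{Dual optimality implies the geometric conditions}

In Sections 2--5 the space $X$ is a tree and $\mu,\nu\in\cP_1(X)$. We begin with the existence part of Theorem~\ref{thm:geom}.

\begin{theorem}\label{thm:exist}
There is an admissible map which satisfies \ref{G1} and \ref{G2}.
\end{theorem}

Geodesics have unit speed. In any Hadamard space the metric is jointly convex, and the distance to a closed convex set is convex \cite[II.2.2, II.2.5]{BH}. We also use the following elementary properties of trees; see \cite{Evans} for background.
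\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} One has $[x,z]\subseteq[x,y]\cup[y,z]$. A concatenation of nondegenerate segments is a geodesic if consecutive segments meet only in their common endpoint.
\item\label{T2} Points $x,z\neq v$ lie in the same branch with base $v$ iff $v\notin[x,z]$, iff $[v,x]$ and $[v,z]$ share a nondegenerate initial segment. Branches are open and convex, and their complements are convex.
\item\label{T3} If $\gamma(s_0)$ is the point of a geodesic $\gamma$ nearest to $x$, then $\gamma(s_0)\in[x,\gamma(s)]$ for all $s$. Hence $d(x,\gamma(s))=d(x,\gamma(s_0))+|s-s_0|$.
\item\label{T4} If $C\neq\emptyset$ is closed and convex, the components of $X\setminus C$ are at most countably many branches $B$ with bases in $C$, and $d(\cdot,C)=\sum_Bd_B$.
\end{enumerate}

The first lemma gives the direction in which a firmly nonexpansive map moves points.

\begin{lemma}\label{lem:firm}
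Let $S$ be firmly nonexpansive and $r:=r_S$.
\begin{enumerate}[label=(\roman*)]
\item If $r(x')<r(x)$, then $S(x')\notin B_x$, that is, $S(x)\in[x,S(x')]$.
\item If $\inf r>0$, then for each $x$ the segments $[S^k(x),S^{k+1}(x)]$, $k\geq0$, form a geodesic ray $R_x$ of infinite length. It contains $S^k(o)$ for all large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $S(x')\in B_x$, then $x_\lambda\in[S(x),S(x')]$ for small $\lambda>0$. This leads to the contradiction
\[
d(x_\lambda,x'_\lambda)\leq d(S(x),S(x'))-\lambda r(x)+\lambda r(x')<d(S(x),S(x')).
\]

(ii) Put $x':=S(x)$. If $S(x')\in B_x$, then for small $\lambda>0$ both $x_\lambda$ and $x'_\lambda$ are interior points of $[S(x),S(x')]$, which is again impossible. So consecutive segments do not overlap, and \ref{T1} yields the ray $R_x$.

Let $\delta:=d(o,x)$ and let $k$ satisfy $d(o,S^k(o))>\delta$. Choose $n>k$ with $d(S^k(o),S^n(o))>\delta$. Then
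\[
S^k(o)\in[o,S^n(o)]\subseteq[o,x]\cup[x,S^n(x)]\cup[S^n(x),S^n(o)].
\]
The first and the last segment on the right have length at most $\delta$, so they do not contain $S^k(o)$. Hence $S^k(o)\in R_x$.
\end{proof}

The reason for cost independence is that on a tree the slopes of a function can be modified and integrated again. On the line, dual optimizers for different costs were obtained from their slopes by Shu \cite{Shu}, and this was used in \cite{BBP}. Minimizers common to all convex costs are also familiar from submodular optimization and total variation denoising \cite{Fuj,KSS}.

\begin{lemma}\label{lem:slopes}
Let $f\colon X\to\R$ be Lipschitz, and let $h\colon\R\to\R$ be odd and nondecreasing. There is a Lipschitz function $h*f$, vanishing at $o$, such that along every geodesic $\gamma$
\begin{equation}\label{eq:chain}
((h*f)\circ\gamma)'=h\big((f\circ\gamma)'\big)\quad\text{a.e.}
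\end{equation}
If $f$ is convex, so is $h*f$. If $f_0,f_1$ are Lipschitz and convex and $h$ is $1$-Lipschitz, then $f_0+h*(f_1-f_0)$ is convex.
\end{lemma}

\begin{proof}
Let $\gamma_x$ be the geodesic from $o$ to $x$ and set
\[
(h*f)(x):=\int_0^{d(o,x)}h\big((f\circ\gamma_x)'(s)\big)\,ds.
\]
Given $\gamma$, let $\gamma(s_0)$ be its point nearest to $o$. By \ref{T3},
\[
(h*f)(\gamma(s))-(h*f)(\gamma(s_0))=\int_{s_0}^sh\big((f\circ\gamma)'(u)\big)\,du,
\]
where for $s<s_0$ we use that $h$ is odd. This gives \eqref{eq:chain} and the Lipschitz property. A Lipschitz function is convex iff its derivative along every geodesic is nondecreasing outside a null set. The remaining claims follow, the last one because $(a,b)\mapsto a+h(b-a)$ is nondecreasing in both variables.
\end{proof}

We construct the map from the auxiliary cost $\kappa(t):=\sqrt{1+t^2}$. It is $1$-Lipschitz, so first moments will suffice. For convex $f$ and $z\neq y$, let $\partial f(y;z)$ be the right derivative at $0$ of $f$ along the geodesic from $y$ to $z$.

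\begin{lemma}\label{lem:prox}
Let $f$ be Lipschitz and convex, and suppose that
\begin{equation}\label{eq:coercive}
f\geq-b-a\,d(o,\cdot)\qquad\text{for some }a\in[0,1),\ b\in\R.
\end{equation}
For each $x$, the function $F_x:=f+\kappa(d(x,\cdot))$ is strictly convex and has a minimizer $S(x)$, to which all minimizing sequences converge. The map $S$ is firmly nonexpansive, and for $z\neq S(x)$
\begin{equation}\label{eq:foc}
\partial f(S(x);z)\geq\kappa'(\sigma(x,z)),\qquad
\sigma(x,z):=\begin{cases}r_S(x)&z\in B_x,\\-r_S(x)&z\notin B_x.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Minimizing sequences are bounded, since
\begin{equation}\label{eq:lower}
F_x(y)\geq(1-a)\,d(o,y)-b-d(o,x).
\end{equation}
We have $\kappa'\geq0$ and $\kappa''>0$ on $[0,\infty)$. So by \ref{T3}, for every ball there is $c>0$ with
\[
F_x(m)\leq\tfrac12F_x(y)+\tfrac12F_x(y')-c\,d(y,y')^2
\]
whenever $y,y'$ lie in the ball and $m$ is their midpoint. Hence $F_x$ is strictly convex, and minimizing sequences are Cauchy and converge to the unique minimizer. Inequality \eqref{eq:foc} restates that $\partial F_x(S(x);z)\geq0$.

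Suppose that $y:=S(x)$ and $y':=S(x')$ are distinct. Convexity gives $\partial f(y;y')+\partial f(y';y)\leq0$. As $\kappa'$ is odd and strictly increasing, \eqref{eq:foc} implies $\sigma(x,y')+\sigma(x',y)\leq0$. By \ref{T1} and \ref{T2}, for small $\lambda$
\[
d(x_\lambda,x'_\lambda)=d(y,y')-\lambda\big(\sigma(x,y')+\sigma(x',y)\big)\geq d(y,y').
\]
Since $d(x_\lambda,x'_\lambda)$ is convex in $\lambda$, it is at least $d(y,y')$ for all $\lambda\in[0,1]$.
\end{proof}

Next we perturb a dual maximizer, as Gangbo \cite{Gan} did in classical transport. For the quadratic cost, dual attainment and the link with proximal maps are established in \cite{GMO}.

\begin{lemma}\label{lem:potential}
There is a $1$-Lipschitz convex function $\psi$ with $\psi(o)=0$ which satisfies \eqref{eq:coercive} and has the following properties: the map $T$ associated with $\psi$ by Lemma~\ref{lem:prox} is admissible, and $\psi$ is tight for $(T(\mu),\nu)$.
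\end{lemma}

\begin{proof}
Put
\[
Qf(x):=\inf_y\{f(y)+\kappa(d(x,y))\},\qquad J(f):=\int Qf\,d\mu-\int f\,d\nu.
\]
When finite, $Qf$ is $1$-Lipschitz. Adding a constant to $f$ does not change $J(f)$.

\emph{Step 1: a maximizer.} Let $\mathcal F$ be the set of $1$-Lipschitz convex functions vanishing at $o$. For $f\in\mathcal F$ we have $|f|\leq d(o,\cdot)$ and $f\leq Qf\leq f+1$. By separability, $J$ has a maximizing sequence $(f_n)$ in $\mathcal F$ that converges pointwise to some $\psi\in\mathcal F$. Since $\limsup_nQf_n\leq Q\psi$, Fatou's lemma and dominated convergence show that $\psi$ maximizes $J$ on $\mathcal F$.

In fact $J(f)\leq J(\psi)$ for every $f$ as in Lemma~\ref{lem:prox}. Indeed, $\hat f:=\inf_z\{f(z)+d(z,\cdot)\}$ is finite, convex, $1$-Lipschitz and at most $f$. Moreover $Q\hat f=Qf$, because $\kappa$ is $1$-Lipschitz. So $J(f)\leq J(\hat f)\leq J(\psi)$.

\emph{Step 2: $\psi$ satisfies \eqref{eq:coercive}.} For $0<a<1$ we have $\kappa(t)\geq at+\sqrt{1-a^2}$, and hence $Q(a\psi)\geq a\psi+\sqrt{1-a^2}$. If $Q\psi$ were equal to $\psi$, we would get
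\[
J(a\psi)\geq aJ(\psi)+\sqrt{1-a^2}>J(\psi)
\]
for $a$ close to $1$. So there are $x_0\in X$ and $\delta>0$ with $\psi\geq\psi(x_0)+\delta-\kappa(d(x_0,\cdot))$. Choose $R>0$ and $a\in(0,1)$ with $\kappa(R)-\delta\leq aR$. Then $\psi(y)\geq\psi(x_0)-a\,d(x_0,y)$ if $d(x_0,y)=R$, and by convexity also if $d(x_0,y)\geq R$. As $\psi$ is bounded on balls, \eqref{eq:coercive} follows.

\emph{Step 3: first variation.} Let $\phi$ be a Lipschitz convex function, or let $\phi=-\psi$. For small $\epsilon>0$, Lemma~\ref{lem:prox} applies to $\psi_\epsilon:=\psi+\epsilon\phi$, with constants in \eqref{eq:coercive} that do not depend on $\epsilon$. Call the resulting map $T_\epsilon$. Comparing with $y=o$ and using \eqref{eq:lower}, we find $K$ independent of $\epsilon$ and $x$ such that
\[
d(o,T_\epsilon(x))\leq K(1+d(o,x)).
\]
By the definition of $Q$,
\[
\epsilon\phi(T_\epsilon(x))\leq Q\psi_\epsilon(x)-Q\psi(x)\leq\epsilon\phi(T(x)).
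\]
Therefore $\psi(T_\epsilon(x))+\kappa(d(x,T_\epsilon(x)))=Q\psi_\epsilon(x)-\epsilon\phi(T_\epsilon(x))$ tends to $Q\psi(x)$ as $\epsilon\to0$, and Lemma~\ref{lem:prox} gives $T_\epsilon(x)\to T(x)$. By Step 1 and dominated convergence,
\[
0\geq\frac{J(\psi_\epsilon)-J(\psi)}{\epsilon}\geq\int\phi\circ T_\epsilon\,d\mu-\int\phi\,d\nu\longrightarrow\int\phi\circ T\,d\mu-\int\phi\,d\nu.
\]
Convex $\phi$ yield $T(\mu)\leq_c\nu$, and $\phi=-\psi$ then shows that $\psi$ is tight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Take $\psi$ and $T$ from Lemma~\ref{lem:potential} and write $r:=r_T$. Tightness refers to $(T(\mu),\nu)$. For $s\in[0,1)$ let
\[
h_s(a):=\sign(a)\,1_{\{|a|>s\}},\qquad f_s:=h_s*\psi.
\]
By Lemma~\ref{lem:slopes}, $f_s$ is convex and $1$-Lipschitz, and $|f_s|\leq d(o,\cdot)$. For $|a|\leq1$ the function $s\mapsto h_s(a)$ is right-continuous and has integral $a$ over $[0,1)$. Hence $s\mapsto f_s(x)$ is right-continuous and has integral $\psi(x)$. It follows that
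\[
s\mapsto\int f_s\,d\nu-\int f_s\circ T\,d\mu
\]
is nonnegative and right-continuous, and that its integral vanishes because $\psi$ is tight. Thus \emph{every $f_s$ is tight}.

We prove \ref{G1}. Let $x$ be a growth point, so that $r>t:=r(x)>0$ on $[x,z]\setminus\{x\}$ for some $z\neq x$. Put $y:=T(x)$, $B:=B_x$ and $s:=\kappa'(t)$. By \eqref{eq:foc} and convexity, the slope of $\psi$ along any geodesic issuing from $y$ is at least $-s$. Hence $f_s\geq f_s(y)$ on $X$.

Let $w\in B$. The segments $[y,x]$ and $[y,w]$ share an initial segment $[y,m]$ of some length $\delta\in(0,t/2]$. Take $x'\in[x,z]$ with $0<\epsilon:=d(x,x')<\delta$. Since $d(m,x)>\epsilon$, \ref{T1} gives $m\in[y,x']$. Lemma~\ref{lem:firm}(i) shows that $T(x')\in[y,x']$, and $d(y,T(x'))\leq\epsilon$ because $T$ is $1$-Lipschitz. So $T(x')\in[y,m]\setminus\{m\}$, and $x',m,w$ lie in the same branch with base $T(x')$. Now \eqref{eq:foc} yields
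\[
\partial\psi(T(x');w)\geq\kappa'(r(x'))>s.
\]
Letting $\epsilon\to0$, we see that the slope of $\psi$ from $y$ to $w$ exceeds $s$ almost everywhere. Thus $f_s(w)-f_s(y)=d_B(w)$, and we have shown that
\[
f_s-f_s(y)=d_B+g,\qquad g:=(f_s-f_s(y))\,1_{X\setminus B}.
\]
The Lipschitz function $g$ is convex. This is clear along geodesics contained in $B$ or in $X\setminus B$. Along a geodesic leaving $B$, the function $g$ vanishes up to $y$ and is convex and nonnegative from there on. The tight function $f_s-f_s(y)$ is therefore a sum of two Lipschitz convex functions, which must both be tight. In particular $B$ is tight.

We prove \ref{G2}. Let $\inf r>0$ and $z_n:=T^n(o)$. By \eqref{eq:foc}, $\psi$ has positive slope from $T(x)$ to $x$, for every $x$. So $f_0$ decreases with unit speed along each ray $R_y$. By Lemma~\ref{lem:firm}(ii), $f_0(y)=f_0(z_n)+d(y,z_n)$ for all large $n$. Subtracting the same identity for $y=o$, we obtain
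\[
d(y,z_n)-d(o,z_n)\longrightarrow f_0(y).
\]
The left side is bounded in absolute value by $d(o,y)$. Since $f_0$ is tight, dominated convergence gives $u_\nu(z_n)-u_{T(\mu)}(z_n)\to0$.
\end{proof}

\section{Sufficiency of the geometric conditions}

We now show that \ref{G1} and \ref{G2} force optimality for all costs. Denote the right side of \eqref{eq:formula} by $G(t)$.

\begin{theorem}\label{thm:suff}
Let $S$ be admissible and satisfy \ref{G1} and \ref{G2}. Then $\int(r_S-t)_+\,d\mu=G(t)$ for all $t\geq0$, and $\int\theta(r_S)\,d\mu=V_\theta(\mu,\nu)$ for all $\theta\in\Theta$.
\end{theorem}

The main point is to find a maximizer in \eqref{eq:formula}.

\begin{lemma}\label{lem:C}
Let $S$ be admissible and satisfy \ref{G1}, and let $t>\inf r_S$. There is a nonempty closed convex set $C$ such that $d(\cdot,C)$ is tight for $(S(\mu),\nu)$ and
\begin{equation}\label{eq:identity}
(r_S(x)-t)_+=(d(x,C)-t)_+-d(S(x),C)\qquad\text{for all }x\in X.
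\end{equation}
\end{lemma}

\begin{proof}
Write $r:=r_S$ and set
\[
C:=X\setminus\bigcup_{x\,:\,r(x)>t}B_x.
\]
This set is closed and convex by \ref{T2}. If $r(x)\leq t$, then $S(x)\in C$ by Lemma~\ref{lem:firm}(i), and hence $d(x,C)\leq t$. In particular $C\neq\emptyset$. If $r(x)>t$, every segment from $x$ to $C$ passes through $S(x)$, so $d(x,C)=r(x)+d(S(x),C)$. This proves \eqref{eq:identity}, as well as
\begin{equation}\label{eq:level}
r(x)\leq t\iff d(x,C)\leq t.
\end{equation}

By \ref{T4} it remains to show that each component $B$ of $X\setminus C$ is tight. Let $v\in C$ be its base, so that $d(\cdot,C)=d(\cdot,v)$ on $B$. The sets $B_x$ are connected, so $B$ contains some $x$ with $r(x)>t$. Then $d(v,x)>t>0$. Let $w\in B$ be the point of $[v,x]$ with $d(v,w)=t$. By \eqref{eq:level} we have $r(w)\leq t$, and thus $S(w)\in C$. The only point of $C$ within distance $t$ of $w$ is $v$. Therefore $S(w)=v$, $r(w)=t$ and $B_w=B$. Again by \eqref{eq:level}, $r>t$ on $[w,x]\setminus\{w\}$. So $w$ is a growth point, and $B$ is tight by \ref{G1}.
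\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
Let $\eta\leq_c\nu$ and $\pi\in\Pi(\mu,\eta)$. For every nonempty closed convex $C$, the triangle inequality gives
\[
(d(x,C)-t)_+-d(y,C)\leq(d(x,y)-t)_+.
\]
We integrate and use the convexity of $d(\cdot,C)$ to get
\begin{equation}\label{eq:weak}
G(t)\leq\int(d(x,y)-t)_+\,\pi(dx,dy).
\end{equation}
In particular $G(t)\leq\int(r-t)_+\,d\mu$, where $r:=r_S$.

Put $t_0:=\inf r$. For $t>t_0$, the opposite inequality follows by integrating \eqref{eq:identity}. If $t_0=0$, it extends to $t=0$ by monotone convergence, since $G$ is nonincreasing. Suppose that $t_0>0$ and $t\leq t_0$, and let $z_n:=S^n(o)$. The choice $C=\{z_n\}$ gives
\[
G(t)\geq\int\big(d(x,z_n)-d(S(x),z_n)\big)\,\mu(dx)-t-(u_\nu-u_{S(\mu)})(z_n).
\]
The integrand is bounded in absolute value by $r\in L^1(\mu)$. By Lemma~\ref{lem:firm}(ii), for each $x$ it equals $r(x)$ when $n$ is large. So \ref{G2} yields $G(t)\geq\int r\,d\mu-t=\int(r-t)_+\,d\mu$. This proves the first claim.

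Every $\theta\in\Theta$ has the form $\theta(a)=\int(a-t)_+\,\tau(dt)$ for a locally finite measure $\tau$ on $[0,\infty)$. Integrating \eqref{eq:weak} against $\tau$, we obtain $\int\theta(r)\,d\mu\leq\int\theta(d(x,y))\,\pi(dx,dy)$. Since $(\id,S)(\mu)$ is itself a competitor, the second claim follows.
\end{proof}

\section{Extremality of the weak monotone rearrangement}

Combining the two preceding sections, it only remains to prove uniqueness.

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:geom}]
Let $T$ be the map of Theorem~\ref{thm:exist}. By Theorem~\ref{thm:suff} it satisfies \eqref{eq:formula} and attains $V_\theta(\mu,\nu)$ for every $\theta\in\Theta$. In particular it has minimal displacement.

Let $\theta$ be strictly convex with $V_\theta(\mu,\nu)<\infty$, and let $\eta\leq_c\nu$ and $\pi\in\Pi(\mu,\eta)$ attain this value. Denote by $m(x,y)$ the midpoint of $[T(x),y]$. For convex $f$ we have $2f(m(x,y))\leq f(T(x))+f(y)$, so $m(\pi)\leq_c\nu$. Hence
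\[
V_\theta(\mu,\nu)\leq\int\theta\big(d(x,m(x,y))\big)\,d\pi\leq\frac12\int\theta(r_T)\,d\mu+\frac12\int\theta(d(x,y))\,d\pi=V_\theta(\mu,\nu).
\]
As $\theta$ is strictly convex and strictly increasing, $\theta(d(x,\cdot))$ is strictly convex by \ref{T3}. Thus $y=T(x)$ holds $\pi$-a.s.

Finally, let $S$ be an admissible map which has minimal displacement, or which satisfies \ref{G1} and \ref{G2}. In both cases $(\id,S)(\mu)$ is optimal for $\theta=\kappa-1$. This cost is strictly convex and has finite value, so $S=T$ $\mu$-a.s.
\end{proof}

If $X$ has a branch point $v$, we choose three segments issuing from $v$ in different branches. After rescaling the metric we may assume that each has length $3$. We write $(i,a)$ for the point of the $i$-th segment at distance $a$ from $v$, and put
\begin{equation}\label{eq:tripod}
\nu^\circ:=\tfrac13\big(\delta_{(1,1)}+\delta_{(2,1)}+\delta_{(3,1)}\big).
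\end{equation}
Note that merging two masses at their weighted mean, on the segment between them, decreases a measure in convex order.

\begin{proof}[Proof of Proposition~\ref{prop:max}]
A firmly nonexpansive map $S$ trivially satisfies \ref{G1} and \ref{G2} for the pair $(\mu,S(\mu))$. If $T(\mu)\leq_cS(\mu)$, Theorem~\ref{thm:suff} applied to this pair gives $\int\theta(r_S)\,d\mu\leq\int\theta(r_T)\,d\mu$ for all $\theta\in\Theta$. So if $S$ is admissible for $(\mu,\nu)$, it has minimal displacement and equals $T$ $\mu$-a.s.

For the second claim take $\mu=\delta_v$ and $\nu=\nu^\circ$. Merging two of the atoms at $v$, and the result with the third, shows that $\delta_{(i,1/3)}\leq_c\nu^\circ$ for $i=1,2,3$. So the three constant maps with these values are admissible. Every $S(\mu)$ is a Dirac mass, and distinct Dirac masses are not comparable.
\end{proof}

\begin{remark}\label{rem:line}
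Let $X=\R$. We explain how \cite[Theorems 1.2 and 1.3]{BBP} follow. If $S$ is admissible, then $S(\mu)$ and $\nu$ have the same mean. Hence $u_\nu-u_{S(\mu)}$ vanishes at infinity, and \ref{G2} holds. Also, a half-line is tight iff its base lies in no irreducible interval, that is, in no component $I$ of $\{u_{S(\mu)}<u_\nu\}$.

If $S$ has slope $1$ on the open interval $S^{-1}(I)$, this interval contains no growth point. Otherwise it contains points $x,z$ with $0<r_S(x)<r_S(z)$, and the last point from $x$ to $z$ at which $r_S$ equals $r_S(x)$ is a growth point. So \ref{G1} holds iff $S$ has slope $1$ on every $S^{-1}(I)$.

This condition is preserved when $\mu$ is translated by $-a$ and $T$ is replaced by $T(\cdot+a)$. Theorem~\ref{thm:suff} with $\theta(t)=t$ therefore gives
\[
\int|x-T(x)-a|\,\mu(dx)\leq\int|x-y-a|\,\pi(dx,dy)
\]
for all $a\in\R$, $\eta\leq_c\nu$ and $\pi\in\Pi(\mu,\eta)$. In other words, $(\id-T)(\mu)$ is dominated in convex order by the law of $x-y$ under $\pi$. This is optimality for all costs $\theta(x-y)$ with $\theta\colon\R\to\R$ convex, and uniqueness follows by the midpoint argument above.

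For admissible $S$, the quantile functions of $S(\mu)$ and $(\id-S)(\mu)$ add up to that of $\mu$. By the description of the convex order through integrated quantile functions, $(\id-T)(\mu)\leq_c(\id-S)(\mu)$ is thus equivalent to $S(\mu)\leq_cT(\mu)$.
\end{remark}

\section{Stability of the weak monotone rearrangement}

To prove Theorem~\ref{thm:stab} we apply Lemma~\ref{lem:slopes} to the difference of two dual maximizers. Testing with approximations of the sign function is the classical way to obtain $L^1$-contractions, see for instance \cite{BC}.

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Let $\psi_i,T_i$ be given by Lemma~\ref{lem:potential} for $(\mu_i,\nu_i)$, and put $\eta_i:=T_i(\mu_i)$. We have seen that $T_i$ is a version of the weak monotone rearrangement. For $\epsilon>0$ let
\[
k_\epsilon(a):=(-\epsilon)\vee(a\wedge\epsilon),\qquad g_\epsilon:=\epsilon^{-1}\,k_\epsilon*(\psi_1-\psi_0).
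\]
By Lemma~\ref{lem:slopes}, $\psi_0+\epsilon g_\epsilon$ and $\psi_1-\epsilon g_\epsilon$ are convex. Since $\psi_i$ is tight for $(\eta_i,\nu_i)$, this implies
\[
\int g_\epsilon\,d\eta_0\leq\int g_\epsilon\,d\nu_0,\qquad\int g_\epsilon\,d\eta_1\geq\int g_\epsilon\,d\nu_1.
\]
The functions $g_\epsilon$ are $1$-Lipschitz, vanish at $o$, and converge pointwise to $g:={\sign}*(\psi_1-\psi_0)$ as $\epsilon\to0$. Hence
\begin{equation}\label{eq:g}
\int g\,d\eta_0-\int g\,d\eta_1\leq\W_1(\nu_0,\nu_1).
\end{equation}

Fix $x$ and consider the geodesic from $T_1(x)$ to $T_0(x)$. The function $\psi_i+\kappa(d(x,\cdot))$ is strictly convex and minimal at $T_i(x)$. So its derivative along this geodesic is a.e.\ positive for $i=1$ and a.e.\ negative for $i=0$. It follows that $\psi_1-\psi_0$ has a.e.\ positive derivative there, and \eqref{eq:chain} gives
\[
g(T_0(x))-g(T_1(x))=d(T_0(x),T_1(x)).
\]
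We integrate with respect to $\mu_0$. As $g\circ T_1$ is $1$-Lipschitz, $\int g\circ T_1\,d\mu_0\geq\int g\,d\eta_1-\W_1(\mu_0,\mu_1)$. Together with \eqref{eq:g} this proves \eqref{eq:stab}. Adding $\W_1(T_1(\mu_0),T_1(\mu_1))\leq\W_1(\mu_0,\mu_1)$ yields \eqref{eq:JMP} for $\rho=1$.

Now let $v$ be a branch point, and use the notation of \eqref{eq:tripod}. For $0<\epsilon<\frac13$ put $a:=\frac1{3(1-\epsilon)}<\frac12$. Let $\nu_0:=\nu^\circ$, and obtain $\nu_1$ from $\nu^\circ$ by moving the atom at $(3,1)$ to $(3,1-3\epsilon)$. Define
\begin{gather*}
\mu:=(1-\epsilon)\delta_{(1,3)}+\epsilon\delta_{(2,1)},\\
\eta_0:=(1-\epsilon)\delta_{(1,a)}+\epsilon\delta_v,\qquad
\eta_1:=(1-\epsilon)\delta_{(1,a)}+\epsilon\delta_{(2,1)}.
\end{gather*}
We claim that $\eta_i=\mathcal I(\mu,\nu_i)$.

In $\nu_0$, the atoms on the second and third segment merge at $v$. In $\nu_1$, mass $\frac13-\epsilon$ from $(2,1)$ merges at $v$ with the atom on the third segment. In both cases, mass $\frac23-\epsilon$ from $v$ then merges with the atom at $(1,1)$ at the point $(1,a)$. Hence $\eta_i\leq_c\nu_i$.

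We check optimality for $\theta(t)=t^2$. Consider a coupling of $\mu$ with some $\eta\leq_c\nu_i$, and let $m_1,m_2$ be the mean distances travelled by the mass at $(1,3)$ and at $(2,1)$. Its cost is at least $(1-\epsilon)m_1^2+\epsilon m_2^2$. Let $B$ be the branch with base $v$ containing $(1,3)$. Testing with $d_B$ gives $(1-\epsilon)m_1\geq3(1-\epsilon)-\frac13$, that is, $m_1\geq3-a$. This already proves that $\eta_1$ is optimal. For $i=0$, testing with $d(\cdot,(3,1))$ gives in addition
\[
(1-\epsilon)m_1+\epsilon m_2\geq4-2\epsilon-\tfrac43=(1-\epsilon)(3-a)+\epsilon.
\]
As $m_1\geq3-a\geq1$, we have $m_1^2\geq(3-a)^2+2(m_1-3+a)$. Also $m_2^2\geq1+2(m_2-1)$. So the cost is at least $(1-\epsilon)(3-a)^2+\epsilon$, a value attained by $\eta_0$. This proves the claim.

Finally, $\W_\rho(\eta_0,\eta_1)\geq\epsilon^{1/\rho}$ while $\W_\rho(\nu_0,\nu_1)\leq3\epsilon$. For $\rho>1$ the ratio is unbounded as $\epsilon\to0$.
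\end{proof}

\section{On Hadamard spaces which are not trees}

Here $X$ is an arbitrary Hadamard space, and $\angle_m$ denotes the Alexandrov angle at $m$. Theorem~\ref{thm:converse} rests on two lemmas. The first produces small positive angles, and the second solves \eqref{eq:V} for certain measures with two atoms.

\begin{lemma}\label{lem:angles}
If $X$ is not a tree, then for every $\alpha\in(0,\pi/2)$ there are two geodesics issuing from a common point at angle $\alpha$.
\end{lemma}

\begin{proof}
Take $x,y,z$ with $[x,y]\cap[y,z]\cap[z,x]=\emptyset$, and let $m$ be the point of $[x,y]$ nearest to $z$. Exchanging $x$ and $y$ if necessary, we have $m\notin[z,x]$. By \cite[II.2.4]{BH}, $\angle_m(z,x)\geq\pi/2$. The function $w\mapsto\angle_m(w,x)$ is continuous on $[z,x]$ by \cite[II.3.3]{BH}, and it vanishes at $x$. So it takes the value $\alpha$.
\end{proof}

\begin{lemma}\label{lem:two}
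Let $\gamma$ be a geodesic issuing from $m$, let $x_1,x_2\neq m$ and $p\geq1$. Put $a_i:=d(m,x_i)^{p-1}\cos\angle_m(x_i,\gamma)$ and
\[
\mu:=\tfrac13\delta_{x_1}+\tfrac23\delta_{x_2},\qquad
\nu^\gamma_\ell:=\tfrac23\delta_m+\tfrac13\delta_{\gamma(\ell)},\qquad
\eta^\gamma_\ell:=\tfrac13\delta_m+\tfrac23\delta_{\gamma(\ell/2)}.
\]
For all small $\ell>0$ the following holds. If $a_1>a_2$, the unique optimizer of $V_p(\mu,\nu^\gamma_\ell)$ is $\nu^\gamma_\ell$. If $a_1<a_2$ and $p>1$, the unique optimizer is $\eta^\gamma_\ell$.
\end{lemma}

\begin{proof}
We have $\eta\leq_c\nu^\gamma_\ell$ iff $\eta$ is the image under $\gamma$ of a law on $[0,\ell]$ with mean $\ell/3$. Sufficiency is clear. For necessity, test with the distances to $\gamma([0,\ell])$, to $m$ and to $\gamma(\ell)$. A competitor thus sends $x_i$ to $\gamma(\xi_i)$, where $\xi_1,\xi_2$ are $[0,\ell]$-valued random variables with $\mathbb E\xi_1+2\,\mathbb E\xi_2=\ell$.

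The convex function $s\mapsto d(x_i,\gamma(s))^p$ has right derivative $-pa_i$ at $0$, by the first variation formula \cite[II.3.6]{BH}. Choose $c$ strictly between $pa_1$ and $pa_2$ and set $H_i(s):=d(x_i,\gamma(s))^p+cs$. The cost of a competitor is
\[
\tfrac13\,\mathbb EH_1(\xi_1)+\tfrac23\,\mathbb EH_2(\xi_2)-\tfrac13c\ell.
\]
For small $\ell$, both $H_i$ are strictly monotone on $[0,\ell]$.

If $a_1>a_2$, then $H_1$ decreases and $H_2$ increases. The unique optimum is $\xi_1=\ell$, $\xi_2=0$.

If $a_1<a_2$, then $H_1$ increases and $H_2$ decreases. Since $\mathbb E\xi_2\leq\ell/2$, we get $\mathbb EH_1(\xi_1)\geq H_1(0)$ and $\mathbb EH_2(\xi_2)\geq H_2(\mathbb E\xi_2)\geq H_2(\ell/2)$. By the CAT(0) inequality, the convex function $d(x_2,\gamma(\cdot))$ is not constant on any interval, so $H_2$ is strictly convex for $p>1$. Hence the unique optimum is $\xi_1=0$, $\xi_2=\ell/2$.
\end{proof}

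\begin{proof}[Proof of Theorem~\ref{thm:converse}]
By Theorems~\ref{thm:main} and \ref{thm:stab}, (1) implies (2) and (3). Suppose that $X$ is not a tree. Let $\gamma,\gamma'$ issue from $m$ at an angle $\alpha\in(0,\pi/2)$. We apply Lemma~\ref{lem:two} with $x_1=\gamma(L)$ and $x_2=\gamma'(\beta L)$, where $\beta>0$ is chosen below and $L>0$ is small enough for these points to be defined.

Given $1\leq p<q$, choose $\beta$ with
\[
\beta^{p-1}\cos\alpha<1<\beta^{q-1}\cos\alpha.
\]
For the geodesic $\gamma$ we then have $a_1>a_2$ with the exponent $p$, and $a_1<a_2$ with the exponent $q$. For small $\ell$, the problems $V_p(\mu,\nu^\gamma_\ell)$ and $V_q(\mu,\nu^\gamma_\ell)$ have the distinct unique optimizers $\nu^\gamma_\ell$ and $\eta^\gamma_\ell$. So (2) fails.

Given $p>1$, choose $\beta=1$. Then $a_1>a_2$ for $\gamma$, and $a_1<a_2$ for $\gamma'$. For small $\ell$, the optimizers of $V_p(\mu,\nu^\gamma_\ell)$ and $V_p(\mu,\nu^{\gamma'}_\ell)$ are $\nu^\gamma_\ell$ and $\eta^{\gamma'}_\ell$. The point $\gamma'(\ell/2)$ is at distance at least $\ell/2$ from both $m$ and $\gamma(\ell)$, so
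\[
\W_1(\nu^\gamma_\ell,\eta^{\gamma'}_\ell)\geq\ell/3,\qquad
\W_\rho(\nu^\gamma_\ell,\nu^{\gamma'}_\ell)\leq d(\gamma(\ell),\gamma'(\ell)).
\]
By \cite[II.3.1]{BH}, $d(\gamma(\ell),\gamma'(\ell))/\ell\to2\sin(\alpha/2)$ as $\ell\to0$. A constant as in (3) would thus satisfy $6K\sin(\alpha/2)\geq1$. By Lemma~\ref{lem:angles}, $\alpha$ can be arbitrarily small, so (3) fails.
\end{proof}

\begin{remark}\label{rem:Rd}
In $\R^2$, and hence in $\R^d$ for $d\geq2$, there is a sharper example which covers all $p\geq1$. Let $\mu,\nu,\nu'$ be uniform on $\{\pm(0,1)\}$, $\{\pm(\ell,0)\}$ and $\{\pm(\ell,\ell^2)\}$. A measure dominated by $\nu$ or by $\nu'$ is concentrated on the corresponding segment. Sending each atom of $\mu$ to its nearest point on that segment gives a centred measure, which is therefore the unique optimizer. So $\eta=\delta_0$, while $\eta'$ is uniform on $\{\pm(\ell,\ell^2)/(1+\ell^2)\}$. We obtain
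\[
\W_p(\eta,\eta')=\frac{\ell}{\sqrt{1+\ell^2}},\qquad\W_p(\nu,\nu')\leq\ell^2.
\]
Letting $\ell\to0$ shows that the projection is not locally H\"older in $\nu$ with any exponent larger than $\frac12$.
\end{remark}

\end{document}
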